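\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\C}{\mathbf C}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cd}{cd}

\title[Simultaneous lower bounds with the optimal exponent]
{Simultaneous lower bounds with the optimal exponent for homogeneous linear forms in logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a_1,\dots,a_n$ be multiplicatively independent positive rationals. Lang conjectured that $|b_1\log a_1+\dots+b_n\log a_n|\gg B^{-(n-1)-\varepsilon}$ for nonzero integer vectors $b$ of size at most $B$. The best known exponent is $n+\varepsilon$. We prove the conjectured bound for the largest of $K$ such forms, attached to any $K$ distinct tuples of height at most $A$, as soon as $K\ge(\log A)^{C(n,\varepsilon)}$. This follows from a theorem on polynomial families of real or $p$-adic lattices with arbitrary coefficients: the logarithm of a rational point of the torus behaves like a generic point of one of polylogarithmically many cosets. The case $K=1$ remains open.
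\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We bound from below the quantity $\max_i|\Lambda_i|$, where
\[
\Lambda_i=b_{i,1}\log a_{i,1}+\dots+b_{i,n}\log a_{i,n}\qquad(1\le i\le K).
\]
The $a_{i,j}$ are fixed positive rationals and the $b_{i,j}$ are integers of absolute value at most $B$. The forms have no constant term, and the question is the exact power of $B$.

Baker's method gives bounds $B^{-\kappa}$ in which $\kappa$ grows with the heights of the $a_{i,j}$. For several forms, such bounds are due in particular to Loxton \cite{Lo} and, for any complex or $p$-adic embedding, to Gaudron \cite{Ga}. For one form, Dirichlet's box principle shows that $\kappa\ge n-1$. Lang conjectured that any $\kappa>n-1$ is admissible (see \cite{La,W} for this and for stronger conjectures).

The method used in \cite{O1} to show that $\pi$ has irrationality exponent $2$ has changed the situation. It was carried over to one logarithm by Liu, Jiang \& Zhang \cite{LJZ}. G.~Chudnovsky \cite{C2} then obtained the optimal exponent $n+\varepsilon$ for forms \emph{with} a constant term. In particular \cite[Corollary~1.2]{C2}, for multiplicatively independent positive rationals $a_1,\dots,a_n$,
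\begin{equation}\label{chud}
|b_1\log a_1+\dots+b_n\log a_n|\gg\max_j|b_j|^{-n-\varepsilon}\qquad(b\in\Z^n\setminus\{0\}).
\end{equation}
Algebraic $a_j$ are treated in \cite{CC}. Without a constant term, one unit separates \eqref{chud} from the conjecture. For example, the irrationality exponent of $\log3/\log2$ is only known to lie in $[2,3]$.

Our general result is stated in \S\ref{main}. Here is the consequence that removes this unit for simultaneous forms.

\begin{theo}\label{intro}
Let $n\ge2$ and $\varepsilon>0$. There is a number $C=C(n,\varepsilon)$ with the following property. Let $A\ge8$ and $K\ge(\log A)^C$. Let $(a_{i,1},\dots,a_{i,n})$, $1\le i\le K$, be distinct tuples, each made of $n$ multiplicatively independent positive rationals with numerators and denominators at most $A$. Then there is $c>0$ such that
\[
\max_{1\le i\le K}|\Lambda_i|\ge c\,B^{-(n-1)-\varepsilon}
\]
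for every integer matrix $(b_{i,j})$ with no zero row and every $B\ge\max|b_{i,j}|$.
\end{theo}

The exponent $n-1$ is optimal, by the box principle applied to each row. No independence between different tuples is assumed. Equivalently, for each large $B$, at most $(\log A)^C$ of the roughly $A^{2n}$ independent tuples admit a form smaller than $B^{-(n-1)-\varepsilon}$.

We do not prove Lang's conjecture for a single tuple. It would follow from Theorem~\ref{intro} with any $C<n^2$ (see \S\ref{comments}).

The proof uses many widely separated heights at once, as in \cite{O1}. However, we do not interpolate at the multiples of one point. We use unrelated points, each with its own successive minima, and the numbers to be approximated may be arbitrary polynomials in the logarithms. The argument and its sources are described in \S\ref{outline}.

\section{Main statement}\label{main}

\subsection{}
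Let $v$ be $\infty$ or a prime $p$, and let $F=\Q_v$. We write $|\cdot|$ for the absolute value of $F$ and $\|\cdot\|$ for the sup norm over $F$. At any place $w$ of $\Q$ we write $|\cdot|_w$ and $\|\cdot\|_w$. Let $\log_v:\Q_{>0}\to F$ be the real logarithm or Iwasawa's $p$-adic logarithm; it acts on tuples coordinatewise. For $\alpha\in\Q_{>0}^n$, let $h(\alpha)$ be the largest logarithmic Weil height of a coordinate.

Let $G$ be a matrix over $F$ with $R$ columns and rank $R$. Put
\[
H_G(x)=\|Gx\|\prod_{w\ne v}\|x\|_w\quad(x\in\Q^R\setminus\{0\}),\qquad
\lambda(G)=\min_xH_G(x).
\]
Thus $\lambda(G)$ is the minimum, over nonzero $b\in\Z^R$, of $\|Gb\|$ if $v=\infty$ and of $\|Gb\|\,\|b\|_\infty$ if $v=p$.

A matrix $\Theta$ over $F[t_1,\dots,t_n]$, possibly constant, is \emph{$B$-bounded} if all its coefficients have absolute value at most $B$, and $\|\Theta(t)x\|\ge\|x\|/B$ for all $t\in F^n$ and $x\in F^R$.

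A \emph{coset} of dimension $s\in\{0,\dots,n\}$ is a set $\mathcal C=\{\alpha_0x^M;\ x\in\Q_{>0}^s\}$. Here $\alpha_0\in\Q_{>0}^n$, and $x\mapsto x^M$ is the monomial map given by an integer $n\times s$ matrix $M$ of rank $s$. Its \emph{size} is at most $Q$ if the entries of $M$ can be taken in $[-Q,Q]$. We attach to it the affine space $L(\mathcal C)=\log_v\alpha_0+MF^s$.

\begin{theo}\label{principal}
Let $n,R,\delta\ge1$ be integers and $\varepsilon>0$. There is a number $C=C(v,n,R,\delta,\varepsilon)$ with the following property. Let $h\ge2$, $\varrho>0$ and $R'\ge R$, and let $B$ be large enough in terms of all these data. Let $\Theta$ be any $B$-bounded $R'\times R$ matrix whose entries have degree at most $\delta$.

Then there is a family of at most $h^C$ cosets, of size at most $h^C$, such that every $\alpha\in\Q_{>0}^n$ with $h(\alpha)\le h$ lies in a member $\mathcal C$ of the family for which
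\[
\lambda(\Theta(\log_v\alpha))\ge B^{-\varepsilon}\lambda(\Theta(t))
\qquad\text{for all }t\in L(\mathcal C)\text{ with }\|t\|\le\varrho.
\]
\end{theo}

The coefficients of $\Theta$ need not be algebraic, and they may depend on $B$ in any way. So a Diophantine inequality known at one point $t$ passes to the logarithms of all rational points outside a few proper cosets. Put $\epsilon_0=1$ if $v=\infty$ and $\epsilon_0=0$ otherwise.

\begin{coro}\label{cor}
Let $f_1,\dots,f_R\in\Q[t_1,\dots,t_n]$ be linearly independent and let $\varepsilon>0$. There is $C$ such that, for $h\ge2$ and $B$ large enough in terms of these data, the following holds. Outside at most $h^C$ cosets of dimension $<n$ and size at most $h^C$, every $\alpha$ with $h(\alpha)\le h$ satisfies
\[
\Big|\sum_{k=1}^Rb_kf_k(\log_v\alpha)\Big|\ \prod_{k=1}^R\max(1,|b_k|_\infty)\ge\|b\|_\infty^{\epsilon_0}\,B^{-\varepsilon}
\]
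for all $b\in\Z^R$ with $0<\|b\|_\infty\le B$.
\end{coro}

\subsection{Comments}\label{comments}
\begin{enumerate}
\item[1)] Suppose that Lang's conjecture fails for a tuple $\alpha$. Consider the tuples $\alpha^M$, where $M$ is a nonsingular integer matrix with entries in $[-k,k]$. There are $\gg k^{n^2}$ of them, and they have $\log A\ll k$. Each small form in $\log\alpha$ gives a small form for every one of them. Hence Theorem~\ref{intro} with $C<n^2$ for all $\varepsilon$ would imply the conjecture. Our proof gives a much larger $C$.
\item[2)] The exponents $C$ are computable. The constant $c$ of Theorem~\ref{intro} and the thresholds for $B$ are not effective, unlike the bounds of \cite{Ga}. We treat only rational $\alpha$.
\item[3)] For $f_k=t_k$, Corollary~\ref{cor} has the multiplicative dependence on $b$ predicted by Lang and Waldschmidt \cite{La,W}. For general monomials it has the Dirichlet exponent. Theorem~\ref{principal} is an analogue of the nondivergence theorem of Kleinbock \& Margulis \cite{KM}, with a finite set of logarithms in place of Lebesgue measure. Since $B$ is arbitrarily large compared with $e^h$, measure estimates say nothing about this set.
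\item[4)] Take for the $f_k$ all monomials of degree at most $\delta$, and take $B$ large. Then the $\alpha$ with $h(\alpha)\le h$ whose logarithms satisfy a nontrivial equation of degree at most $\delta$ over $\Q$, of any height, lie in $h^C$ proper cosets. Bounded-degree relations among periods are studied in \cite{BBU}. In the complex case, the period conjecture for mixed Tate motives, which contains the algebraic independence of logarithms, has just been announced (\cite{Go}, see also \cite{O2}). We have not examined these preprints and do not use them. That statement gives no exponent and does not cover $p$-adic logarithms.
\end{enumerate}

\section{Elements of adelic geometry of numbers}

In this section the implied constants depend only on $v$ and on the format of $G$. Let $E\subset\Q^R$ be a subspace with basis $x_1,\dots,x_\kappa$. Using sup norms of Pl\"ucker coordinates, put
\[
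H_G(E)=\|Gx_1\wedge\dots\wedge Gx_\kappa\|\prod_{w\ne v}\|x_1\wedge\dots\wedge x_\kappa\|_w .
\]
Let $\lambda_k(G,E)$ be the least $\mu$ such that the vectors of $E$ with $H_G\le\mu$ span a space of dimension at least $k$. Write $\lambda_k(G)$ when $E=\Q^R$. Minkowski's second theorem gives
\begin{equation}\label{mink}
\lambda_1(G,E)\cdots\lambda_\kappa(G,E)\asymp H_G(E).
\end{equation}
For $v=p$ one applies it to the lattice $\{x\in E\cap\Z[1/p]^R;\ \|Gx\|\le1\}$. This lattice has covolume $\asymp H_G(E)$, and its primitive vectors satisfy $H_G(x)=\|x\|_\infty$.

If $g$ is a unipotent matrix over $F$ that preserves $E\otimes F$, then
\begin{equation}\label{unip}
H_{Gg}(E)=H_G(E).
\end{equation}

Finally, the singular value decomposition, or the Smith normal form, gives real numbers $\mu_k>0$ and a matrix $U$, orthogonal if $v=\infty$ and in $\GL_R(\Z_p)$ if $v=p$, such that
\begin{equation}\label{svd}
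\|GUy\|\asymp\max_k\mu_k|y_k|\quad(y\in F^R),\qquad H_G(\Q^R)\asymp\mu_1\cdots\mu_R.
\end{equation}

\section{An approximate Siegel lemma}

We need small values of linear forms with transcendental coefficients, as in \cite[\S4]{Ga}. The solution must also avoid several subspaces.

\begin{lemm}\label{siegel}
Let $L_1,\dots,L_\mu$ be linear forms on $F^\nu$ with coefficients of absolute value at most $e^V$. Let $\mathcal W_1,\dots,\mathcal W_K\subset\Q^\nu$ be subspaces of dimension at most $\nu/2$. Assume that $V\ge W$, that $e^W\ge\max(\nu,3)$, that $e^W\ge p$ if $v=p$, and that $\nu W>10\mu V$. Then there is $x\in\Z^\nu$, outside every $\mathcal W_j$, such that
\[
\|x\|_\infty\le K^2e^W\qquad\text{and}\qquad\max_i|L_i(x)|\le K^2e^{-V}.
\]
\end{lemm}

\begin{proof}
Fix $j$ and a coordinate subspace complementary to $\mathcal W_j$. It contains at least $e^{\nu W/2}$ integer vectors with entries in $[0,e^W]$. On these we have $|L_i|\le e^{3V}$. The ball of that radius in $F$ is covered by at most $e^{5V}$ sets of diameter at most $e^{-V}$. The box principle therefore gives an integer vector $x_j\notin\mathcal W_j$ with $\|x_j\|_\infty\le e^W$ and $|L_i(x_j)|\le e^{-V}$ for all $i$.

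Choose a linear form $\psi_j$ that vanishes on $\mathcal W_j$ but not at $x_j$. The polynomial $\prod_j\psi_j(c_1x_1+\dots+c_Kx_K)$ is nonzero of degree $K$. So it is nonzero at some $c\in\{0,\dots,K\}^K$, and $x=\sum c_kx_k$ is suitable.
\end{proof}

\section{Proof of Theorem~\ref{principal}}

\subsection{Outline of the proof}\label{outline}
We first replace $\Theta$ by its action on truncated power series, so that $t$ acts through a unipotent group. This step is inspired by Chudnovsky's graded Pad\'e approximations \cite{C1}. An unexpectedly short vector then produces a gap in the successive minima, at a subspace that the group does not preserve.

Suppose that many points have such gaps at $m\asymp\log h$ widely separated heights. We build one auxiliary polynomial for all of them. By the law of large numbers, used as in Schmidt's subspace theorem and in \cite{FW}, only a proportion $e^{-cm}$ of its components has to be small. The product formula then shows that many of its jets vanish at each point. Here we borrow from \cite{O1} the sharing of the torus variables between the $m$ heights, and the truncation of logarithms that controls denominators.

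A multiplicity lemma shows finally that the points lie on few cosets, unless the polynomial belongs to one of the subspaces that it was built to avoid. This lemma is a variant of Faltings' product theorem \cite{Fa}. Its local computation follows \cite{O1,LJZ}. The use of equations of different levels is modelled on Demailly's self-intersection inequality \cite{De}. It gives $c^m$ in place of $m^{cm}$, hence a bound polynomial in $h$.

\subsection{Reductions}
We first derive the two consequences. We may assume that $\varepsilon$ is small and replace it at the end by a fixed fraction of itself.

\begin{proof}[Proof of Theorem~\ref{intro}]
Take $v=\infty$, $h=\log A$ and $\Theta(t)x=(x/B,\ B^{n-1}x\cdot t)$. We apply Theorem~\ref{principal} with $B^n$ and $\varepsilon/n$ in place of $B$ and $\varepsilon$, and with $\varrho=h+h^C$.

Let $\alpha$ have multiplicatively independent coordinates and $h(\alpha)\le h$. Let $y\in\Z^n$ satisfy $0<\|y\|\le h^C$. We claim that for almost all $\xi\in[0,1]$ the point $t=\log\alpha+\xi y$ satisfies
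\[
|b\cdot t|\gg\|b\|^{-(n-1)-\varepsilon}\qquad(b\in\Z^n\setminus\{0\}).
\]
For the $b$ with $b\cdot y\ne0$ this follows from the Borel--Cantelli lemma, because $\sum\|b\|^{-(n-1)-\varepsilon}/|b\cdot y|$ converges. The $b$ with $b\cdot y=0$ form a lattice of rank $n-1$. On it, $b\cdot t$ is a linear form in the logarithms of $n-1$ multiplicatively independent rationals, and \eqref{chud} applies.

Fix such a point $t$ for each of the finitely many pairs $(\alpha,y)$. Then $\lambda(\Theta(t))\gg B^{-\varepsilon}$. If the coset given for $\alpha$ by Theorem~\ref{principal} has positive dimension, then $L(\mathcal C)$ contains one of these points. In that case $\lambda(\Theta(\log\alpha))\ge B^{-3\varepsilon}$ for large $B$, and so
\[
|b\cdot\log\alpha|\ge B^{-(n-1)-3\varepsilon}\qquad(0<\|b\|<B^{1-3\varepsilon}).
\]
At most $h^C$ tuples remain. This proves the theorem for large $B$. Bounded $B$ are absorbed in $c$, since no $\Lambda_i$ vanishes.
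\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Write $L(b,t)=\sum b_kf_k(t)$ and $\Pi(b)=\prod\max(1,|b_k|_\infty)$. It is enough to treat primitive $b$. Choose an algebraic point $t_0\in F^n$ at which the $f_k(t_0)$ are linearly independent over $\Q$; suitable powers of an algebraic number of large degree will do. The subspace theorem of Schmidt and Schlickewei \cite[Chapter~7]{BG} gives, by the usual induction on $R$,
\[
|L(b,t_0)|\,\Pi(b)\gg\|b\|_\infty^{\epsilon_0-\varepsilon}.
\]
Let $X_1,\dots,X_R\in[1,B^2]$ be real numbers, taken to be powers of $p$ if $v=p$.

If $v=\infty$, put $Q=\prod X_k/\max X_k$ and $\Theta_X(t)b=((b_k/X_k)_k,\ QL(b,t))$.

If $v=p$, put $Q=\prod X_k$ and $\Theta_X(t)x=(b,\ Q^{-1}L(b,t))$, where $b=(X_kx_k)_k$. When $b$ is primitive, $x$ has height $\max(1,Q|L(b,t)|)\max_k|b_k|_\infty/X_k$.

In both cases $\Theta_X$ is $B^{3R}$-bounded for large $B$, and $\lambda(\Theta_X(t_0))\gg B^{-2\varepsilon}$. By Theorem~\ref{principal}, $\lambda(\Theta_X(\log_v\alpha))\ge B^{-3\varepsilon}$ outside $h^C$ proper cosets. We apply this to $O(1)$ vectors $X$, chosen so that for every $b$ one of them satisfies
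\[
B^{4\varepsilon}\le X_k/\max(1,|b_k|_\infty)\le B^{5\varepsilon}\qquad(1\le k\le R).
\]
For that $X$ we get $Q|L(b,\log_v\alpha)|\ge B^{-3\varepsilon}$, while $Q\le B^{5R\varepsilon}\Pi(b)/\|b\|_\infty^{\epsilon_0}$.
\end{proof}

We now reduce Theorem~\ref{principal} to a statement on unipotent groups. A \emph{wall} of size at most $Q$ is a set $\{\alpha;\ \alpha^\chi=\text{constant}\}$, where $\chi\in\Z^n$ and $0<\|\chi\|_\infty\le Q$.

Let $N_1,\dots,N_n$ be commuting nilpotent $R\times R$ integer matrices, let $N(t)=\sum t_lN_l$, and let $0<\eta\le1$. We call $\alpha$ \emph{exceptional} for $(G,B)$ if, for some $\kappa<R$, the matrix $G_\alpha=Ge^{N(\log_v\alpha)}$ has the two following properties:
\begin{enumerate}
\item[(i)] $\lambda_{\kappa+1}(G_\alpha)\ge B^\eta\lambda_\kappa(G_\alpha)$;
\item[(ii)] the span of the vectors with $H_{G_\alpha}\le\lambda_\kappa(G_\alpha)$ is not stable under all the $N_l$.
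\end{enumerate}

\begin{theo}\label{reduced}
There is $C$, depending only on $v$, $\eta$ and the $N_l$, with the following property. Let $h\ge2$ and $R'\ge R$, and let $B$ be large enough in terms of all these data. For every $B$-bounded $R'\times R$ matrix $G$ over $F$, the exceptional $\alpha$ with $h(\alpha)\le h$ lie on at most $h^C$ walls of size at most $h^C$.
\end{theo}

\begin{proof}[Theorem~\ref{reduced} implies Theorem~\ref{principal}]
Implied constants are here independent of $B$ and $\Theta$. Assume $\varepsilon\le1$ and fix an integer $J>8\,n!\,R\delta/\varepsilon$. Put
\[
\mathcal J=\big(\Q[\sigma_1,\dots,\sigma_n]/(\sigma_1,\dots,\sigma_n)^J\big)^R,
\]
with its monomial basis, and let $N_l$ be multiplication by $\sigma_l$. Choose $\zeta\in F$ with $B^{-1}\ll|\zeta|\le B^{-1}$. For $t\in F^n$ define
\[
G_t\varphi=\big(\Theta(t+\partial/\partial\sigma)\varphi\bmod(\sigma)^{J-\delta},\ \zeta\varphi\big).
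\]
The matrix $G=G_0$ is $B^2$-bounded for large $B$. We have $G(e^{t\cdot\sigma}\varphi)=e^{t\cdot\sigma}G_t\varphi$. So, for bounded $t$, the heights attached to $Ge^{N(t)}$ and to $G_t$ agree up to bounded factors.

Let $h(\alpha)\le h$ and $u=\log_v\alpha$. Suppose that
\begin{equation}\label{bad}
\lambda(\Theta(u))<B^{-\varepsilon}\rho,\qquad\text{where }\rho=\lambda(\Theta(t))\text{ for some }\|t\|\le\varrho.
\end{equation}
Note that $\rho\ll B$. We show that $\alpha$ is exceptional.

\emph{Heights of subspaces at $t$.} Let $\mathcal J'\subset\mathcal J$ be the space of elements of degree $<J-\delta$. Its codimension is at most $R\delta J^{n-1}$. Let $\varphi\in\mathcal J'$ be nonzero, and let $x\in\Q^R$ be a nonzero coefficient of $\varphi$ of top degree. Then $\Theta(t)x$ is a coefficient of $G_t\varphi$, so $H_{G_t}(\varphi)\ge\rho$.

Let $E\subset\mathcal J$ have dimension $\kappa$, and let $E'=E\cap\mathcal J'$ have dimension $\kappa-f$. By \eqref{mink}, $H_{G_t}(E')\gg\rho^{\kappa-f}$. The coordinates of degree $\ge J-\delta$ vanish on $E'$ and embed $E/E'$. Taking block triangular minors at each place and using the product formula, we get $H_{G_t}(E)\ge|\zeta|^fH_{G_t}(E')$. Hence
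\begin{equation}\label{lower}
H_{G_t}(E)\gg\rho^\kappa B^{-2R\delta J^{n-1}}.
\end{equation}

\emph{A gap at $u$.} Let $b$ realize $\lambda(\Theta(u))$, and regard it as a constant in $\mathcal J$. Since $\Theta$ is $B$-bounded, $H_{G_u}(b)=\lambda(\Theta(u))$. Put $\eta=\varepsilon/(4\dim\mathcal J+4)$. The interval $[\rho B^{-3\varepsilon/4},\rho B^{-\varepsilon/4}]$ contains an interval $(\mu,\mu B^{2\eta}]$ free of successive minima of $G_\alpha$. Let $E$ be the span of the vectors with $H_{G_\alpha}\le\mu$, and let $\kappa=\dim E$. For large $B$ we have $b\in E$.

Suppose that $E$ is stable under the $N_l$. Then it contains all the $\sigma^sb$, so $\kappa\ge J^n/n!$. By \eqref{unip} and \eqref{mink},
\[
H_{G_t}(E)\asymp H_{G_\alpha}(E)\ll\mu^\kappa\le\rho^\kappa B^{-\varepsilon J^n/(4\,n!)}.
\]
This contradicts \eqref{lower} for large $B$. So $E$ is not stable, and in particular $E\ne\mathcal J$. Thus $\alpha$ is exceptional for $(G,B^2)$.

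\emph{Induction on $n$.} The coset $\Q_{>0}^n$ serves for every $\alpha$ that does not satisfy \eqref{bad}. By Theorem~\ref{reduced}, the other points lie on $h^{O(1)}$ walls of size $h^{O(1)}$. If $n=1$, these walls are points and we are done.

Otherwise, consider one wall and one of these points $\alpha_0$ on it. We may take $\chi$ primitive and complete it to a matrix of $\GL_n(\Z)$ with entries $h^{O(1)}$. The points $\alpha$ of the wall with $h(\alpha)\le h$ can then be written $\alpha_0x^M$, where $x\in\Q_{>0}^{n-1}$, and both $h(x)$ and the entries of $M$ are $h^{O(1)}$. The matrix $\Theta(\log_v\alpha_0+Mt')$ is $B^2$-bounded for large $B$. We apply the theorem to it in dimension $n-1$, with $\varepsilon/2$ and a larger $\varrho$, and take the images of the resulting cosets.
\end{proof}

The rest of the text proves Theorem~\ref{reduced}. The letter $c$ denotes constants that depend only on $v$, $\eta$ and the $N_l$.

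\subsection{Preparations}
Suppose that the conclusion fails for a sequence of pairs $(G,B)$ with $B\to\infty$. There are finitely many $\alpha$ with $h(\alpha)\le h$. So we may assume that the set $\Sigma$ of exceptional points is the same for all these pairs. We shall cover $\Sigma$ by $h^{O(1)}$ walls of size $h^{O(1)}$, which is a contradiction if $C$ is large. In doing so we may split $\Sigma$ into $h^{O(1)}$ classes and treat each one separately.

Split $\Sigma$ into $ch^n$ classes, so that the quotient of two points of a class is $e^u$ with $\|u\|\le1$ if $v=\infty$, and with $\|u\|\le p^{-2}$ if $v=p$. Divide a class by one of its points $\alpha_0$, and replace $G$ by $G_{\alpha_0}$. We may therefore assume that
\[
\Sigma=\{\alpha_1,\dots,\alpha_K\},\qquad h(\alpha_j)\le2h,\qquad\alpha_j=e^{u_j},
\]
with $u_j$ bounded as above, and that $G$ is $O(B)$-bounded.

\subsection{Choice of parameters}
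Put $\beta=\eta/(100R^2)$ and $m=\lceil c_0\log h\rceil$. We also use a number $\theta\in(0,1]$. First $\theta$ is chosen small, then $c_0$ is chosen large, both in terms of $v$, $\eta$ and the $N_l$ only. The constants $c$ below do not depend on $\theta$ or $c_0$.

From our sequence we pick pairs $(G_i,B_i)$, $1\le i\le m$, and put $w_i=\log B_i$. We take $w_1$ and all the ratios $w_{i+1}/w_i$ sufficiently large. The notation $o(\cdot)$ refers to $w_1\to\infty$ with $h$, $m$ and $K$ fixed. Put
\[
W=w_1w_m,\qquad d_i=\lfloor W/w_i\rfloor,\qquad T=\lfloor\theta W\rfloor,\qquad D=\lfloor T/h\rfloor.
\]
Then $d_iw_i=W+o(W)$ and $\sum d_i=o(W)$. The ratios $d_{i+1}/d_i$ are as small as we wish.

By \eqref{svd} there are matrices $U_i$ and exponents $\omega_{ik}\in[-1-o(1),1+o(1)]$ such that
\begin{equation}\label{diag}
\|G_iU_iy\|\asymp\max_kB_i^{\omega_{ik}}|y_k|.
\end{equation}
Let $\omega_i=\frac1R\sum_k\omega_{ik}$.

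Let $X_{ij}$ be an invertible matrix whose columns are primitive integer vectors realizing, in order, the minima $\lambda_{ijk}=\lambda_k(G_ie^{N(u_j)})$. Let $\ell_{ik}$ be the multiple of $\beta$ for which
\begin{equation}\label{ell}
B_i^{\omega_i+\ell_{ik}}\le\lambda_{ijk}<B_i^{\omega_i+\ell_{ik}+\beta}.
\end{equation}
It lies in $[-3,3]$. After splitting $\Sigma$ into $c^m$ classes, we may assume that $\ell_{ik}$ does not depend on $j$. By \eqref{mink}, \eqref{unip} and \eqref{svd}, we have $\sum_k\ell_{ik}\le\beta$. Since $\alpha_j$ is exceptional, for every $i$ and $j$ there is $\kappa$ such that
\begin{equation}\label{gap}
\begin{gathered}
\ell_{i,\kappa+1}-\ell_{i,\kappa}\ge\eta/2,\text{ and the span $E_{ij}$ of the first $\kappa$ columns of $X_{ij}$}\\
\text{is not stable under all the $N_l$.}
\end{gathered}
\end{equation}

\subsection{The space of auxiliary polynomials}
Let $\mathcal S$ be the space of polynomials over $\Q$ in $m$ blocks $x_1,\dots,x_m$ of $R$ variables that are homogeneous of degree $d_i$ in $x_i$. Let $\mathcal E$ be the space of polynomials in $Y_1,\dots,Y_n$, of degree $<D$ in each variable, with coefficients in $\mathcal S$. We have $\log\dim\mathcal E=o(W)$.

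For a tuple of matrices $X=(X_i)$ we write $Xy=(X_1y_1,\dots,X_my_m)$. A single matrix acts on all the blocks. We put $U=(U_i)_i$ and $X^{(j)}=(X_{ij})_i$. The symbol $[y^a]$ means the coefficient of $y^a$.

The monomials of $\mathcal S$ are indexed by $a=(a_i)$, where $a_i\in\N^R$ has sum $d_i$. Put
\[
\ell(a)=\sum_{i,k}\frac{a_{ik}\ell_{ik}}{d_i},\qquad
\omega(a)=\sum_{i,k}\frac{a_{ik}(\omega_{ik}-\omega_i)}{d_i}.
\]
Both lie in $[-3m,3m]$. For $s\in\N^n$ of length $|s|$, the \emph{weight} of $(s,a)$ is $|s|/T+\ell(a)$.

Choose $a$ uniformly at random. The $a_i$ are independent and $\mathbf E(a_{ik}/d_i)=1/R$. For a real vector $g$ whose coordinates have sum zero, the variance of a uniform composition is
\begin{equation}\label{var}
\mathbf E\big((g\cdot a_i/d_i)^2\big)=\frac{d_i+R}{d_i}\cdot\frac{\|g\|_2^2}{R(R+1)},
\end{equation}
where $\|g\|_2$ is the Euclidean norm. By Hoeffding's inequality, a sum of $m$ independent variables with values in $[-3,3]$ exceeds its mean by $\beta m$ with probability at most
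\begin{equation}\label{hoeff}
e^{-\beta^2m/18}\le1/2.
\end{equation}
The same holds for deviations below the mean.

\subsection{Estimate of the dimension of the degenerate subspaces}
Let $\mathcal U_j$ be the space of $Q\in\mathcal S$ such that
\[
[y^a]\,Q(e^{N(\tau)}X^{(j)}y)=0\qquad\text{for all }\tau\in\C^n\text{ and all }a\text{ with }\ell(a)<-6\beta m.
\]
Let $\mathcal W_j$ be the space of $P\in\mathcal E$ such that
\[
Q_s:=[t^s]\,P(\alpha_je^t,e^{-N(t)}x)\in\mathcal U_j\qquad\text{for all }s\in\{0,\dots,D-1\}^n.
\]

\begin{prop}\label{dim}
We have $\dim\mathcal W_j\le\frac12\dim\mathcal E$.
\end{prop}

We use Roth's lemma \cite[Lemma~6.3.7]{BG} in the following form. Let $g\ne0$ be a polynomial over $\Q$ with partial degrees at most $r_1,\dots,r_m$, where $r_{i+1}/r_i\le\sigma\le1/2$. Let $\xi\in\Q^m$ satisfy $\min_ir_ih(\xi_i)\ge\sigma^{-1}(h(g)+4mr_1)$. Then the index of $g$ at $\xi$ with respect to $(r_i)$ is at most $2m\sigma^{1/2^{m-1}}$.

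\begin{proof}
The map $P\mapsto P(\alpha_je^t,x)$ is a bijection from $\mathcal E$ onto $\mathcal S[t]/(t_1^D,\dots,t_n^D)$, by Vandermonde's determinant. The substitution $x\mapsto e^{-N(t)}x$ is an automorphism of the latter space. So $P\mapsto(Q_s)$ is bijective, and it suffices to prove that $\dim\mathcal U_j\le\frac12\dim\mathcal S$.

By \eqref{gap}, for each $i$ the $\tau\in\Q^n$ such that $N(\tau)$ stabilizes $E_{ij}$ form a proper subspace. Fix a rational matrix $N=N(\tau)$ that stabilizes none of the $E_{ij}$. Then $e^N$ stabilizes none of them either. For $Q\in\mathcal U_j$ put
\[
g_a(z_1,\dots,z_m)=[y^a]\,Q(e^{z_1N}X_{1j}y_1,\dots,e^{z_mN}X_{mj}y_m).
\]
This polynomial has degree at most $Rd_i$ in $z_i$. It vanishes on the diagonal if $\ell(a)<-6\beta m$.

Differentiation in $z_i$ amounts to applying a linear vector field in $y_i$. So $\partial g_a/\partial z_i$ is a linear combination of the $g_{a'}$ with $\ell(a')\le\ell(a)+6/d_i$. If $\ell(a)<-7\beta m$, it follows that $g_a$ has index at least $\beta m/(6R)$, with respect to $(Rd_i)$, at every point of the diagonal. Roth's lemma at a diagonal point of very large height gives
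\begin{equation}\label{sep}
g_a=0\qquad\text{whenever }\ell(a)<-7\beta m.
\end{equation}

For each $i$, consider the two complete flags given by the columns of $X_{ij}$ and of $e^NX_{ij}$. By the Bruhat decomposition there are a basis $\xi_{i1},\dots,\xi_{iR}$ and a permutation $\pi_i$ such that the $k$-th spaces of these flags are spanned by the $\xi_{ik'}$ with $k'\le k$ and with $\pi_i(k')\le k$ respectively. Put $\ell'_{ik}=\ell_{i,\pi_i(k)}$. By \eqref{gap}, $\|\ell_i-\ell'_i\|_2\ge\eta/2$.

Write $Q$ in the coordinates given by these bases. The $\ell_{ik}$ increase with $k$, so a change of basis compatible with a flag does not decrease the least weight of a monomial of $Q$. Applying \eqref{sep} at all $z\in\{0,1\}^m$, we see that every monomial $a$ of $Q$ satisfies
\begin{equation}\label{supp}
\sum_{i=1}^m\min(\ell_i\cdot a_i,\ \ell'_i\cdot a_i)/d_i\ge-7\beta m.
\end{equation}
Let $g=\ell_i-\ell'_i$. The variable $g\cdot a_i/d_i$ is bounded by $\|g\|_2$. By \eqref{var}, its mean absolute value is therefore at least $\|g\|_2/(R(R+1))\ge\eta/(4R^2)$. So the $i$-th term of \eqref{supp} has mean at most $\beta-\eta/(8R^2)\le-11\beta$. By \eqref{hoeff}, at most half of the monomials satisfy \eqref{supp}.
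\end{proof}

\subsection{Multiplicity lemma}
Let $\mathcal X=(\C^\times)^n\times\GL_R(\C)^m$, of dimension $M=n+mR^2$. For $P\in\mathcal E$ define functions on $\mathcal X$ by
\[
\phi_{s,a}(Y,X)=[t^sy^a]\,P(Ye^t,e^{-N(t)}Xy).
\]
They are polynomials of degree at most $D$ in each $Y_l$ and at most $d_i$ in each entry of $X_i$.

\begin{prop}\label{mult}
Suppose that $P$ lies in none of the $\mathcal W_j$. Suppose also that every $\phi_{s,a}$ of weight $<-4\beta m$ vanishes at all the points $z_j=(\alpha_j,X^{(j)})$. Then $\Sigma$ is covered by $c^m$ walls of size at most $c^m$.
\end{prop}

\begin{proof}
Put $\gamma=\beta m/M$, so that $\beta/(n+R^2)\le\gamma\le1$. For $0\le r\le M$, let $\mathcal I_r$ be the complex span of the $\phi_{s,a}$ of weight $<-5\beta m+r\gamma$. Let $Z_r\subset\mathcal X$ be its zero set. Then $Z_0\supset\dots\supset Z_M$, and $Z_M$ contains every $z_j$.

\emph{Step 1: derivatives.} Near a point $(Y^0,X^0)$, use the coordinates $(t,X')$ defined by $Y=Y^0e^t$ and $X=e^{-N(t)}X'$. We call the fields $\partial/\partial t_l$ \emph{horizontal}. We have
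\[
\partial\phi_{s,a}/\partial t_l=(s_l+1)\phi_{s+1_l,a}.
\]
For any function $Q$ of $X'_iy_i$, differentiation with respect to an entry of $X'_i$ is a combination of the operators $y_{ik}\partial/\partial y_{ik'}$, whose coefficients are entries of $(X'_i)^{-1}$. So it sends $\phi_{s,a}$ into the ideal generated by the $\phi_{s,a'}$ with $\ell(a')\le\ell(a)+6/d_i$.

Give the \emph{cost} $1/T$ to each $\partial/\partial t_l$, and the cost $6/d_i$ to each derivative in $X'_i$. By Leibniz' rule, the derivatives of an element of $\mathcal I_{r'}$ of total cost at most $(r-r')\gamma$ vanish on $Z_r$.

\emph{Step 2: choice of a component.} Fix $j$, and let $\cd(r)$ be the codimension of $Z_r$ at $z_j$. Let $r$ be the smallest integer in $[0,M]$ at which $\cd(r)-r$ is minimal, and put $k=\cd(r)$. Then $k-r\le\cd(M)-M\le0$. For $1\le q\le k$, the level $r_q=r-(k+1-q)$ is thus nonnegative. The choice of $r$ gives $\cd(r_q)\ge q$. Let $Z=Z^{(j)}$ be a component of $Z_r$ of codimension $k$ through $z_j$.

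Take general elements $g_q\in\mathcal I_{r_q}$. By induction on $q$, the zero set of $g_1,\dots,g_q$ has codimension $q$ at $z_j$. Therefore $Z$ is a component of the zero set of $g_1,\dots,g_k$. The same $g_q$ serve for all $j$ with the same pair $(r,k)$.

\emph{Step 3: B\'ezout's inequality.} Let $z$ be a general point of $Z$. Let $\mathcal A$ be a set of $k$ of the coordinates $(Y,X)$ whose directions span a complement of $T_zZ$. Let $\mathcal B$ be a set of $k$ of the coordinates $(t,X')$ with the same property. Fix the coordinates outside $\mathcal A$ at their values at $z$. On this slice, $z$ is an isolated zero of $g_1,\dots,g_k$. We claim that its multiplicity is at least
\begin{equation}\label{local}
k!\,\gamma^k\Big/\prod_{\mathcal B}\text{cost}.
\end{equation}

Indeed, in the coordinates $(t,X')$, a point near $z$ is uniquely a sum $z'+b$, where $z'\in Z$ and $b$ is supported on $\mathcal B$. By Step~1, the expansion of $g_q(z'+b)$ in powers of $b$ involves only monomials of cost at least $(k+1-q)\gamma$. On the slice, $b$ is a system of local coordinates and $z'$ is a holomorphic function of $b$. So the restriction of $g_q$ has weighted order at least $(k+1-q)\gamma$. Now the multiplicity of an isolated zero is at least the product of the weighted orders divided by the product of the weights. To see this, replace each variable by a power of a new variable, with exponent proportional to its (rational) weight, and use the unweighted inequality \cite[\S12.4]{Fu}. This proves \eqref{local}.

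On the other hand, by B\'ezout's theorem in $(\mathbf P^1)^k$ \cite[Chapter~12]{Fu}, the isolated zeros in a slice have total multiplicity at most
\begin{equation}\label{bezout}
k!\prod_{\mathcal A}\text{degree}.
\end{equation}
Here the degree is $D$ for $Y_l$ and $d_i$ for an entry of $X_i$.

\emph{Step 4: the projections have small total degree.} Let $V=V^{(j)}$ be the closure of the projection of $Z$ to $(\C^\times)^n$. Let $\mathcal A_Y$ be any set of coordinates $Y_l$ whose directions span a complement of the general tangent space of $V$. Let $\mathcal A_X$ be a set of entries of $X$ whose directions span, in the vertical space $\{dY=0\}$, a complement of the vertical part of $T_zZ$.

We may take $\mathcal A=\mathcal A_Y\cup\mathcal A_X$, and for $\mathcal B$ the corresponding coordinates $t_l$ and entries of $X'$. Since $D\le T$, the quotient of \eqref{bezout} by \eqref{local} is at most $(6/\gamma)^M$. So the distinct components $Z^{(j)}$ to which a given pair $(r,\mathcal A)$ applies have together at most $(6/\gamma)^M$ points in a general slice.

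The entries of $X$ outside $\mathcal A_X$ are algebraically independent over $\C(V)$ in $\C(Z)$. Hence the number of points of $Z$ in a general slice is at least the degree of the projection of $V$ to the coordinates $Y_l$ outside $\mathcal A_Y$. The sum of these degrees over all $\mathcal A_Y$, multiplied by $(\dim V)!$, is the degree of $V$ in the Segre embedding of $(\mathbf P^1)^n$. The sum of the degrees of the distinct $V^{(j)}$ is therefore at most
\begin{equation}\label{degree}
n!\,(M+1)\,2^M(6/\gamma)^M\le c^m.
\end{equation}

\emph{Step 5: $Z$ is horizontal over $V$.} Suppose that, at a general point $z$, the horizontal lift of some tangent vector of $V$ is not tangent to $Z$. Then the horizontal space has an image of dimension $>\#\mathcal A_Y$ modulo $T_zZ$. We can thus form $\mathcal B$ from $\#\mathcal A_Y+1$ of the $t_l$ and all but one of the entries in $\mathcal A_X$. Comparing \eqref{local} with \eqref{bezout} gives $T\le(6/\gamma)^Md_1$. This is false for large $w_1$.

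So these horizontal lifts are tangent to $Z$. Integrating them, we see that if $(Y^0,X^0)$ is a general point of $Z$, then $Z$ contains $(Y^0e^t,e^{-N(t)}X^0)$ for all small $t$ with $Y^0e^t\in V$.

\emph{Step 6: $V$ lies on a wall.} Suppose that no nontrivial character is constant on $V$. The functions $t_l=\log(Y_l/Y^0_l)$ on $V$ are then linearly independent over $\Q$ modulo constants. By Ax's theorem \cite[Theorem~3]{Ax}, the field generated over $\C$ by the $t_l$ and $e^{t_l}$ has transcendence degree at least $n+\dim V$. Thus the $t_l$ are algebraically independent over $\C(V)$.

It follows from Step~5 that $(Y^0,e^{N(\tau)}X^0)\in Z$ for all $\tau\in\C^n$. This holds at general points of $Z$, hence at all of them, and in particular at $z_j$. Let $s\in\{0,\dots,D-1\}^n$ and $\ell(a)<-6\beta m$. Since $|s|/T\le n\le\beta m$ and $Z\subset Z_0$, we get
\[
[y^a]\,Q_s(e^{N(\tau)}X^{(j)}y)=\phi_{s,a}(\alpha_j,e^{N(\tau)}X^{(j)})=0.
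\]
This says that $P\in\mathcal W_j$, contrary to the hypothesis.

So some nontrivial character is constant on $V$. If $V$ is a point, $Y_1$ is such a character. Otherwise, consider the normalization of the closure of $V$ in $(\mathbf P^1)^n$. On it, the zeros and poles of the $Y_l$ have orders at most $\deg V$, and $Y^\chi$ is constant exactly when its divisor vanishes. Cramer's rule gives a solution $\chi\ne0$ with $\|\chi\|_\infty\le n!(\deg V)^n$. Since $\alpha_j\in V^{(j)}$, the bound \eqref{degree} completes the proof.
\end{proof}

\subsection{Construction of an auxiliary polynomial}
Let $\varpi=2$ if $v=\infty$ and $\varpi=p^2$ if $v=p$. For a power series $f=\sum f_st^s$ over $F$ put $|f|_*=\sum_s|f_s\varpi^{|s|}|$. For $P\in\mathcal E$ put
\[
P_a(t)=[y^a]\,P(e^t,e^{-N(t)}Uy).
\]

\begin{prop}\label{aux}
There is $P\in\mathcal E$, outside all the $\mathcal W_j$, with integer coefficients of size at most $e^{2W}$, such that
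\[
|P_a|_*\le e^{(\omega(a)+\beta m+c)W}\qquad\text{for all }a.
\]
\end{prop}

\begin{proof}
Suppose first that $P$ is a monomial, and let $f=P_a$. Then
\begin{equation}\label{tail}
|f_s\varpi^{|s|}|\le e^{cW}2^{-|s|}.
\end{equation}
For $v=\infty$ this is Cauchy's inequality on the polydisc of radius $4$, because $D\le W$ and $\sum d_i=o(W)$. For $v=p$ it holds because $s!\,f_s\in\Z_p$.

Call $a$ \emph{atypical} if $\omega(a)<-\beta m$. Apply Lemma~\ref{siegel}, with $V=4mW$, to the linear forms
\[
P\mapsto\varpi^{|s|}[t^s]P_a\qquad(a\text{ atypical},\ |s|\le8mW).
\]
By \eqref{hoeff}, their number is at most $(9mW)^ne^{-\beta^2m/18}\dim\mathcal S$. We have $\nu=D^n\dim\mathcal S$ and $D\ge\theta W/(2h)$. So the condition $\nu W>10\mu V$ follows from
\[
e^{\beta^2m/18}>40m\,(18mh/\theta)^n,
\]
which holds if $c_0$ is large. Proposition~\ref{dim} gives the condition on the $\mathcal W_j$.

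By \eqref{tail}, the resulting $P$ satisfies $|P_a|_*\le e^{cW}$ for all $a$. This is enough when $a$ is not atypical. When $a$ is atypical, we bound the terms with $|s|>8mW$ by \eqref{tail} and get
\[
|P_a|_*\le(9mW)^nK^2e^{-4mW}+e^{cW-4mW}\le e^{-3mW}\le e^{\omega(a)W}.\qedhere
\]
\end{proof}

\subsection{General estimates}

\begin{prop}\label{vanish}
For this polynomial $P$, every $\phi_{s,a}$ of weight $<-4\beta m$ vanishes at every $z_j$.
\end{prop}

\begin{proof}
Fix $j$ and drop it from the notation. Let $x_{ik}$ be the columns of $X_i$, and put
\[
\Phi(t,y)=P(\alpha e^t,e^{-N(t)}Xy)=\sum\Phi_{s,a}t^sy^a.
\]
The $\Phi_{s,a}=\phi_{s,a}(z_j)$ are rational. Suppose that the statement fails, and choose a nonzero $\Phi_{s,a}$ of least weight. Then
\begin{equation}\label{least}
\ell(a)<-4\beta m\qquad\text{and}\qquad|s|\le3mT.
\end{equation}

\emph{The place $v$.} We have
\[
\Phi(t,y)=\sum_{a'}P_{a'}(u+t)\,\big(U^{-1}e^{N(u)}Xy\big)^{a'}.
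\]
The coefficient of $t^s$ in $P_{a'}(u+t)$ has absolute value at most $c^{|s|}|P_{a'}|_*$. By \eqref{diag}, the $(k',k)$ entry of $U_i^{-1}e^{N(u)}X_i$ is $\ll B_i^{-\omega_{ik'}}\|G_ie^{N(u)}x_{ik}\|$. With $\Omega=\prod_iB_i^{-\omega_id_i}$, we have
\[
\prod_{i,k'}B_i^{-\omega_{ik'}a'_{ik'}}=\Omega\,e^{-\omega(a')W+o(W)}.
\]
Proposition~\ref{aux} therefore gives
\begin{equation}\label{atv}
|\Phi_{s,a}|\le\Omega\,e^{(\beta m+c)W+cmT}\prod_{i,k}\|G_ie^{N(u)}x_{ik}\|^{a_{ik}}.
\end{equation}

\emph{The other places.} Let $n_i=\lfloor6T/d_i\rfloor$. Let $L_i(z)$ be the Taylor polynomial of degree $n_i$ of $\log(1+z)$, applied to each coordinate of $z=(z_1,\dots,z_n)$. Consider the polynomial
\[
\Psi(z,y)=P\big(\alpha(1+z),\ (e^{-N(L_i(z))}X_iy_i)_i\big).
\]
It is obtained from $\Phi$ by the substitutions
\[
t\mapsto\log(1+z),\qquad y_i\mapsto X_i^{-1}e^{N(\log(1+z)-L_i(z))}X_i\,y_i.
\]
The last matrix is the identity up to terms of degree $>n_i$, and $(n_i+1)/T>6/d_i$. So each monomial $t^{s'}y^{a'}$ becomes $z^{s'}y^{a'}$ plus terms of strictly larger weight. Since the weight of $(s,a)$ is least, $\Phi_{s,a}=[z^sy^a]\Psi$.

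We have $N(t)^R=0$. Put $\Delta_i=(R-1)!\operatorname{lcm}(1,\dots,n_i)^{R-1}$, so that $\Delta_ie^{-N(L_i(z))}$ has integer coefficients. As $\operatorname{lcm}(1,\dots,n_i)\le e^{2n_i}$, the integer $\Delta=\prod\Delta_i^{d_i}$ satisfies $\log\Delta\le12RmT+o(W)$. Let $\|\alpha\|_w^+$ be the product of $\max(1,|\cdot|_w)$ over the coordinates of $\alpha$. At a finite place $w\ne v$ we get
\[
|\Phi_{s,a}|_w\le(\|\alpha\|_w^+)^D\,|\Delta|_w^{-1},
\]
and $\|x_{ik}\|_w=1$. If $v\ne\infty$, Cauchy's inequality on $|z_l|_\infty=1/2$, $|y_{ik}|_\infty=1/\|x_{ik}\|_\infty$ gives
\[
|\Phi_{s,a}|_\infty\le2^{|s|}e^{cW}(\|\alpha\|_\infty^+)^D\prod_{i,k}\|x_{ik}\|_\infty^{a_{ik}}.
\]
Moreover $\prod_w(\|\alpha\|_w^+)^D\le e^{2nhD}\le e^{2nW}$.

\emph{The product formula.} Multiplying these bounds by \eqref{atv} and using \eqref{ell}, we obtain
\[
1\le\Omega\,e^{(\beta m+c)W+cmT}\prod_{i,k}\lambda_{ijk}^{a_{ik}}
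\le\exp\big((\ell(a)+2\beta m+c+c\theta m)W+o(W)\big).
\]
We choose $\theta$ so that $c\theta\le\beta$, and then $c_0$ so large that $\beta m\ge c+1$. It follows that $\ell(a)\ge-4\beta m$, which contradicts \eqref{least}.
\end{proof}

\subsection{Conclusion}
By Propositions~\ref{aux} and~\ref{vanish}, the polynomial $P$ satisfies the hypotheses of Proposition~\ref{mult}. So each of the $ch^nc^m$ classes into which we split the exceptional set is covered by $c^m$ walls of size at most $c^m$. Multiplication by $\alpha_0$ preserves walls and their sizes, and $c^m=h^{O(1)}$ because $m=\lceil c_0\log h\rceil$. This proves Theorem~\ref{reduced}, and with it Theorem~\ref{principal}, Corollary~\ref{cor} and Theorem~\ref{intro}.\qed

\end{document}
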